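# Category O for the Small Elliptic Quantum Group $e_{\tau,\gamma}(\mathfrak{sl}_N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We describe the category O of the small elliptic quantum group of Tarasov and Varchenko for all weights and all $\gamma\notin\mathbb Z+\tau\mathbb Z$. After a shift of weights, a nondegenerate module with weights bounded above is the same thing as an $\mathfrak{sl}_N$-module with a commuting action of difference operators. If $\gamma$ is a torsion point, $\mathfrak{sl}_N$ is replaced by its quantum group at a root of unity. This determines the characters of all irreducible highest weight modules. We also show that every highest weight $\mathfrak{sl}_N$-module lifts to a highest weight $e_{\tau,\gamma}(\mathfrak{sl}_N)$-module for every $\gamma$, and that in general no exact functor produces these lifts.

## Introduction

Our aim is to determine the category O of the small elliptic quantum group $e_{\tau,\gamma}(\mathfrak{sl}_N)$. Tarasov and Varchenko [TV] introduced this algebra as a source of evaluation modules over Felder's elliptic quantum group $E_{\tau,\gamma}(\mathfrak{sl}_N)$ [F]. They lifted Verma modules and finite-dimensional $\mathfrak{sl}_N$-modules to it. For $\gamma\notin\mathbb Q+\tau\mathbb Q$ they found the characters of the irreducible modules with dominant integral highest weight. They conjectured that every highest weight $\mathfrak{sl}_N$-module can be lifted.

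Etingof and Moura [EM] constructed a functor from modules over the quantum affine algebra to $E_{\tau,\gamma}(\mathfrak{sl}_N)$-modules. Where it is defined, it confirms the conjecture on the level of $E_{\tau,\gamma}(\mathfrak{sl}_N)$-modules. Zhang [Z] computed the $q$-characters of finite-dimensional evaluation modules, and noted that the image of that functor and its effect on Grothendieck rings were unknown. For $\gamma$ of infinite order, Gautam and Toledano Laredo [GTL] related integrable modules whose Cartan currents do not depend on the dynamical variable to modules over the quantum loop algebra. For the Gauss decomposition and Gelfand–Tsetlin bases in Konno's setting see [K], [KM].

We assume neither integrability nor genericity, and we allow arbitrary dependence on the dynamical variable. The main result, Theorem 3.1, identifies nondegenerate $e_{\tau,\gamma}(\mathfrak{sl}_N)$-modules with weights bounded above with modules over $U\otimes\mathcal D$. Here $\mathcal D$ is an algebra of scalar difference operators. The algebra $U$ is $U(\mathfrak{sl}_N)$ if $\gamma$ has infinite order on the elliptic curve. Otherwise it is $U_q(\mathfrak{sl}_N)$, with $q^2$ of the same order as $\gamma$. In particular, in the first case the characters of all irreducible highest weight evaluation modules are given by Kazhdan–Lusztig theory.

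We deduce the lifting conjecture with no restriction on $\gamma$ or on the weight, the lift being itself a highest weight $e_{\tau,\gamma}(\mathfrak{sl}_N)$-module. For all but countably many $\gamma$ we also lift modules with unbounded weights.

The construction corrects the Chevalley generators by symmetric functions of the Gelfand–Tsetlin variables, using contour integrals. This idea is taken from [GTL] and from the formal isomorphism between quantum and classical $\mathfrak{sl}_N$ of Appel and Gautam [AG]. We check the relations on generic Verma modules, extend them by continuity, and prove bijectivity by counting dimensions.

Sections 1 and 2 fix notation and recall what we need from [TV]. The main theorem is stated in Section 3. Sections 4 and 5 treat the Gauss decomposition and generic Verma modules. The main theorem is proved in Section 6, and lifts are studied in Section 7. Two computations are placed in the Appendices.

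## 1. Basic notation

Fix $\tau$ in the upper half-plane. Put $\Lambda=\mathbb Z+\tau\mathbb Z$, and let $\theta(u)=\theta(u;\tau)$ be the odd Jacobi theta function. Unless stated otherwise, $\gamma\notin\Lambda$. Set
$$[z]=\frac{\theta(\gamma z)}{\theta(\gamma)},\qquad \psi(w,x)=\frac{[w+x]}{[w][x]},\qquad r(w)=\frac{[w-1]}{[w]},\qquad s(x)=\frac{[x+1][x-1]}{[x]^2}.$$
The zeros of $[z]$ form the lattice $\Gamma=\gamma^{-1}\Lambda$. At $\gamma=0$ we have $[z]=z$. Notice that $\psi(-w,-x)=-\psi(w,x)$ and $r(w)=-\psi(w,-1)$. The addition formula for $\theta$ gives
$$\psi(w,x)\psi(w',x')=\psi(w+w',x)\psi(w',x'-x)+\psi(w+w',x')\psi(w,x-x'),\tag{1.1}$$
$$\psi(w,x)\psi(-w,x)-\psi(w,x')\psi(-w,x')=\frac{[x'+x][x'-x]}{[x]^2[x']^2}.\tag{1.2}$$

Let $\mathfrak h^*=\{\lambda\in\mathbb C^N\mid\sum\lambda_a=0\}$, and let $\varepsilon_a\in\mathfrak h^*$ be the projections of the standard basis vectors. Write $\lambda_{ab}=\lambda_a-\lambda_b$ and $\alpha_k=\varepsilon_k-\varepsilon_{k+1}$. We write $\nu\le\mu$ if $\mu-\nu\in\sum\mathbb Z_{\ge0}\alpha_k$. Put $P_\Gamma=\sum_a\Gamma\varepsilon_a$.

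Let $\mathbb K$ be the field of meromorphic functions on $\mathfrak h^*$. The algebra $\mathcal D$ is generated by $\mathbb K$ and commuting invertible elements $\sigma_1,\dots,\sigma_N$, with relations
$$\sigma_a\,\varphi(\lambda)=\varphi(\lambda-\varepsilon_a)\,\sigma_a.$$
We do not impose $\sigma_1\cdots\sigma_N=1$, so $\mathcal D$ is $\mathbb Z^N$-graded.

A *cocycle* is a tuple $Q\in\mathbb K^N$ such that $Q_a(\lambda)Q_b(\lambda-\varepsilon_a)=Q_b(\lambda)Q_a(\lambda-\varepsilon_b)$. It is *nondegenerate* if all $Q_a\ne0$. In that case $\mathbb K_Q$ denotes $\mathbb K$ with the action $(\sigma_a\varphi)(\lambda)=Q_a(\lambda)\varphi(\lambda-\varepsilon_a)$. For $Q=(1,\dots,1)$ we write simply $\mathbb K$. Tensor products are over $\mathbb C$.

## 2. Modules over $e_{\tau,\gamma}(\mathfrak{sl}_N)$

Let $V=\bigoplus_\nu V[\nu]$ be an at most countable direct sum of finite-dimensional $\mathbb K$-spaces, indexed by weights $\nu\in\mathfrak h^*$. On $V[\nu]$ put $\kappa=\lambda-\nu$. An *$e_{\tau,\gamma}(\mathfrak{sl}_N)$-module* structure on $V$ consists of additive maps $t_{ab}:V[\nu]\to V[\nu+\varepsilon_a-\varepsilon_b]$ such that, for $a\ne c$ and $b\ne d$,
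$$t_{ab}\,\varphi(\lambda)=\varphi(\lambda-\varepsilon_a)\,t_{ab},\qquad t_{ab}t_{ad}=t_{ad}t_{ab},\qquad t_{ab}t_{cb}=\frac{[\lambda_{ac}+1]}{[\lambda_{ac}-1]}\,t_{cb}t_{ab},\tag{2.1}$$
$$\frac{[\kappa_{bd}+1]}{[\kappa_{bd}]}\,t_{ab}t_{cd}-\frac{[\lambda_{ac}+1]}{[\lambda_{ac}]}\,t_{cd}t_{ab}=\psi(\lambda_{ac},\kappa_{bd})\,t_{ad}t_{cb}.\tag{2.2}$$
Morphisms are $\mathbb K$-linear maps that preserve weights and commute with all $t_{ab}$. This is the definition of [TV, Section 3]: our $V$ is the space $\mathrm{Fun}(V)$ there, $\lambda^{\{1\}}=\gamma\lambda$, and $\lambda^{\{2\}}=\gamma\kappa$.

Set
$$\hat t_{ab}=\prod_{c<a}\theta(\gamma\lambda_{ca})\prod_{c<b}\theta(\gamma\kappa_{cb})^{-1}\;t_{ab}.$$
For $a<c$ and $b<d$ the relations give
$$\begin{gathered}\hat t_{ab}\hat t_{cb}=\frac{[\lambda_{ac}+1]}{[\lambda_{ac}]}\hat t_{cb}\hat t_{ab},\qquad \hat t_{ad}\hat t_{ab}=\frac{[\kappa_{bd}-1]}{[\kappa_{bd}]}\hat t_{ab}\hat t_{ad},\\ \hat t_{ab}\hat t_{cd}-\hat t_{cd}\hat t_{ab}=\psi(\lambda_{ac},\kappa_{bd})\,\hat t_{cb}\hat t_{ad},\\ \hat t_{ad}\hat t_{cb}-s(\lambda_{ac})\,\hat t_{cb}\hat t_{ad}=\psi(\lambda_{ac},-\kappa_{bd})\,\hat t_{ab}\hat t_{cd}.\end{gathered}\tag{2.3}$$
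The coefficients in (2.1)–(2.3) make sense for every complex $\gamma$.

A *highest weight module* with highest weight $\mu$ and dynamical highest weight $Q$ is a module generated by a nonzero vector $v_\mu\in V[\mu]$ such that $t_{ab}v_\mu=0$ for $a<b$ and $\hat t_{aa}v_\mu=Q_av_\mu$. Then $Q$ is a cocycle. The Verma module is denoted by $M_{\mu,Q}$ and its unique irreducible quotient by $V_{\mu,Q}$. If all $Q_a=1$, the module is called *standard* and $Q$ is omitted.

Besides relation (4.1) below, we use the following two results of [TV].

**(T1)** [TV, Theorem 4.1 and its proof, Propositions 4.7, 4.9]. Relations (2.3) reduce any monomial in the $\hat t_{ab}$ to a combination of ordered monomials $m_-m_0m_+$. Here $m_-$, $m_0$, $m_+$ are ordered monomials in the generators with $a>b$, $a=b$, $a<b$ respectively. The vectors $m_-v_\mu$ form a basis of $M_{\mu,Q}$, and every highest weight module with the same $\mu,Q$ is a quotient of $M_{\mu,Q}$.

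In particular, the matrices of $\hat t_{ab}$ in $M_\mu$ are meromorphic in $(\gamma,\mu,\lambda)$ and can be specialized at every $(\gamma,\mu)$.

**(T2)** [TV, Theorem 7.5]. At $\gamma=0$ the module $M_\mu$ has a weight basis in which the matrix of $\hat t_{ab}$ is rational in $\lambda$ and tends to $\delta_{ab}$ as $\lambda\to\infty$ in a generic direction.

**Lemma 2.1.** *Let all weights of $V$ be $\le\mu$. If $t_{aa}$ is not bijective, then there is a nonzero weight vector killed by $t_{aa}$ and by all $t_{cd}$ with $c<d$.*

*Proof.* Since $t_{aa}$ is semilinear on finite-dimensional weight spaces, it is not injective. Let $V'\ne0$ be the graded subspace of vectors killed by a power of $t_{aa}$.

Suppose $t_{aa}^n\xi=0$. By (2.1), $t_{aa}^n$ kills $t_{ad}\xi$, $t_{ca}\xi$ and $t_{ad}t_{ca}\xi$. By (2.2) and induction on $n$, we get $t_{aa}^{n+1}t_{cd}\xi=0$ for $c,d\ne a$. Thus $V'$ is a submodule. Take a nonzero vector killed by $t_{aa}$ in a weight space of $V'$ of maximal weight. $\square$

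We call a module *nondegenerate* if all $t_{aa}$ are bijective.

**Lemma 2.2.** *Each of the following changes can be compensated by multiplying the $t_{ab}$ by nowhere vanishing functions of $\lambda,\kappa$, and so defines an isomorphism of module categories:*

a) *adding a fixed $\zeta\in P_\Gamma$ to all weights;*

b) *replacing $[z]$ by $e^{\beta(z^2-1)}[z]$, where $\beta\in\mathbb C$.*

The lemma is proved in Appendix A. Part b) is the modular invariance observed in [TV, Section 3]. The module obtained from $V$ in part a) is denoted by $V^\zeta$.

## 3. Category O and highest weight modules

Suppose that $\gamma\in\mathbb Q+\tau\mathbb Q$. Choose a basis $\omega,\omega'$ of $\Lambda$ with $\gamma\in\mathbb Q\omega$ and $\operatorname{Im}(\omega'/\omega)>0$. The function $\theta(u/\omega;\omega'/\omega)$ has the form $Ce^{\beta u^2}\theta(u;\tau)$. By Lemma 2.2 b) we may therefore replace $(\tau,\gamma)$ by $(\omega'/\omega,\gamma/\omega)$, which does not change $\Gamma$. Two cases remain.

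**Case I:** $\gamma\notin\mathbb Q+\tau\mathbb Q$. Put $U=U(\mathfrak{sl}_N)$ and
$$\{z\}=z,\qquad y(z)=z,\qquad\Gamma_0=0.$$

**Case II:** $\gamma\in\mathbb Q\setminus\mathbb Z$. Put $q^z=e^{\pi i\gamma z}$ and
$$\{z\}=\frac{q^z-q^{-z}}{q-q^{-1}},\qquad y(z)=q^{2z},\qquad\Gamma_0=\gamma^{-1}\mathbb Z.$$
Let $U$ be the quantum group without divided powers [DK]. Thus its halves $U^+$, $U^-$ are the specializations of the $\mathbb C[q^{\pm1}]$-subalgebras of the Drinfeld–Jimbo algebra generated by the $e_k$ and by the $f_k$.

In both cases $U$-modules are assumed to be graded by $\mathfrak h^*$. The generators $e_k,f_k$ have weights $\pm\alpha_k$, and the Cartan generators act in weight $\nu$ by $\nu_a$ or $q^{\nu_a}$. Let $M(\mu)$ and $V(\mu)$ be the Verma module and the irreducible $U$-module of highest weight $\mu$.

Call $\mu$ *nonresonant* if $\mu_{ab}\in\mathbb Z+\Gamma$ implies $\mu_{ab}\in\mathbb Z$. For any $\mu$ there is $\zeta\in P_\Gamma$ such that $\mu-\zeta$ is nonresonant: adjust the coordinates within each class modulo $\mathbb Z+\Gamma$.

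**Theorem 3.1.** *Let $\mu$ be nonresonant. There is an isomorphism $\mathcal E$ from the first of the following categories to the second:*

- *$U\otimes\mathcal D$-modules whose weights are $\le\mu$ and whose weight spaces are $\mathcal D$-stable and finite-dimensional over $\mathbb K$;*
- *nondegenerate $e_{\tau,\gamma}(\mathfrak{sl}_N)$-modules whose weights are $\le\mu$.*

*It does not change the underlying graded $\mathbb K$-space. If $V$ is a highest weight $U$-module of highest weight $\nu\le\mu$ and $Q$ is nondegenerate, then $\mathcal E(V\otimes\mathbb K_Q)$ is a highest weight module with highest weight $\nu$ and dynamical highest weight $Q$.*

The theorem is proved in Section 6.

Any module with weights in a finite union of cones $\{\nu\le\mu_i\}$ splits according to cosets of the root lattice, and each summand has its weights in one cone. So Theorem 3.1 and Lemma 2.2 describe all nondegenerate modules of this kind.

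**Corollary 3.2.** *Let $\mu$ be arbitrary, let $Q$ be nondegenerate, and choose $\zeta\in P_\Gamma$ with $\mu-\zeta$ nonresonant. For a suitable nondegenerate $Q'$,*
$$M_{\mu,Q}\simeq\mathcal E\bigl(M(\mu-\zeta)\otimes\mathbb K_{Q'}\bigr)^\zeta,\qquad V_{\mu,Q}\simeq\mathcal E\bigl(V(\mu-\zeta)\otimes\mathbb K_{Q'}\bigr)^\zeta.$$
*In particular, $\dim_{\mathbb K}V_{\mu,Q}[\nu]=\dim_{\mathbb C}V(\mu-\zeta)[\nu-\zeta]$ for all $\nu$.*

*Proof.* The shift by $\zeta$ multiplies the dynamical highest weight by a nondegenerate cocycle that does not depend on $Q'$. So we can choose $Q'$ to make both right hand sides have dynamical highest weight $Q$. The first is a quotient of $M_{\mu,Q}$ with the same character, hence is $M_{\mu,Q}$. The second is irreducible, since $V(\mu-\zeta)\otimes\mathbb K$ is irreducible over $U\otimes\mathbb K$. $\square$

The known structure of $\mathfrak{sl}_N$-modules, see [H], now translates as follows.

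**Corollary 3.3.** *Let $\gamma\notin\mathbb Q+\tau\mathbb Q$, and let $Q$ be nondegenerate.*

a) *If $\mu$ is dominant integral and $\pi,\pi'\in S_N$ act by the dot action, then $[M_{\pi\cdot\mu}:V_{\pi'\cdot\mu}]=P_{\pi,\pi'}(1)$, where $P_{\pi,\pi'}$ is the Kazhdan–Lusztig polynomial.*

b) *$M_{\mu,Q}$ is irreducible if and only if $\mu_{ab}+b-a\notin\mathbb Z_{>0}+\Gamma$ for all $a<b$.*

c) *$V_{\mu,Q}$ is finite-dimensional if and only if $\mu_{a,a+1}\in\mathbb Z_{\ge0}+\Gamma$ for all $a$.*

d) *Every finite-dimensional nondegenerate module is a direct sum of modules $\mathcal E(V(\nu)\otimes X)^\zeta$, where $\nu$ is dominant integral, $\zeta\in P_\Gamma$, and $X$ is a $\mathcal D$-module of finite dimension over $\mathbb K$.*

*Remark.* The summand $\Gamma$ in c) is missing from the statement of [TV, Theorem 5.9]. We do not claim the corrected criterion as new, cf. [Z, Section 2].

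Degenerate dynamical weights reduce to smaller rank.

**Proposition 3.4.** *Let $Q$ be any cocycle and $I=\{a\mid Q_a\ne0\}$. Let $V'$ be the irreducible standard module over $e_{\tau,\gamma}(\mathfrak{sl}_{|I|})$, with indices in $I$, whose highest weight has differences $\mu_{ab}$, $a,b\in I$. For $|I|\le1$ let $V'$ be one-dimensional. Then $V_{\mu,Q}$ and $V'$ have the same weight multiplicities, weights being counted from the highest one.*

*Proof.* Extend the scalars of $V'$ to $\mathbb K$, give the highest vector weight $\mu$, and put $t_{ab}=0$ unless $a,b\in I$. All terms of a quadratic relation contain the same indices, so we obtain an $e_{\tau,\gamma}(\mathfrak{sl}_N)$-module.

It is generated by the highest vector and has no singular vectors of lower weight, because both properties are conditions on ranks of matrices. Hence it is irreducible. Its dynamical highest weight $Q'$ is nonzero exactly on $I$. Multiplying $t_{ab}$ by $Q_a/Q'_a$ for $a\in I$ preserves the relations and produces $V_{\mu,Q}$. $\square$

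## 4. Gauss decomposition

Let $L(u)$ be the matrix with entries $L_{ab}(u)=[u-\lambda_a+\kappa_b]\,\hat t_{ab}$. From now on $w=u-v$. Let $S(w,\lambda)$ be the $N^2\times N^2$ matrix whose nonzero entries are, for $a\ne c$,
$$S_{aa,aa}=r(w),\qquad S_{ac,ca}=-\psi(w,\lambda_{ca}),\qquad S_{ac,ac}=\begin{cases}1,&a>c,\\ s(\lambda_{ac}),&a<c.\end{cases}$$
Transpose the relation of [TV, Theorem 3.1], multiply it by $r(w)$, and pass to the generators $\hat t_{ab}$. It becomes
$$L^{(1)}(u)\,L^{(2)}(v)\,S(w,\kappa)=S(w,\lambda)\,L^{(2)}(v)\,L^{(1)}(u).\tag{4.1}$$

Choose a weight basis of a module $V$, and let $\sigma_a$ act on coordinates. For $I\subset\{1,\dots,N\}$, the matrix $(\sigma_a^{-1}L_{ab}(u))_{a,b\in I}$ is a $\mathbb K$-linear operator on each of the finite-dimensional spaces
$$\bigoplus_{b\in I}V[\nu+\varepsilon_b].\tag{4.2}$$
Call $V$ *regular* if none of the determinants of these operators vanishes identically in $u$. This says that all principal submatrices of $L(u)$ are invertible, so it does not depend on the basis.

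In a regular module we have $L(u)=F(u)K(u)E(u)$, with $F$ lower unitriangular, $K=\operatorname{diag}(K_1,\dots,K_N)$, and $E$ upper unitriangular. The entries are difference operators with coefficients meromorphic in $(u,\lambda)$. The $E_{ab}$ are $\mathbb K$-linear, while $K_a$ and $F_{ba}$ shift $\lambda$ as $\sigma_a$ and $\sigma_a^{-1}\sigma_b$ do. Put
$$E_k=E_{k,k+1},\qquad F_k=F_{k+1,k},\qquad H_k=K_k^{-1}K_{k+1}.$$

**Proposition 4.1.** *In a regular module all the operators $K_a(u)$ commute, and $K_a(u)$ commutes with $F_k(v)$ for $a\ne k,k+1$. Moreover,*
$$K_k(v)F_k(u)K_k(v)^{-1}=r(w)F_k(u)+\psi(w,\lambda_{k,k+1})F_k(v),\tag{4.3}$$
$$K_{k+1}(u)F_k(v)K_{k+1}(u)^{-1}=r(w)F_k(v)+F_k(u)\,\psi(w,\lambda_{k+1,k}),\tag{4.4}$$
$$E_j(v)F_k(u)-F_k(u)E_j(v)=\delta_{jk}\bigl(\psi(w,\lambda_{k,k+1}+1)H_k(v)-\psi(w,\kappa_{k,k+1}+1)H_k(u)\bigr).\tag{4.5}$$
*For $b=a+1<c$ we have*
$$\begin{aligned}&\psi(w,\kappa_{ab})E_{ac}(u)-\psi(w,\kappa_{cb}-1)E_{ac}(v)\\&\qquad=\bigl(\psi(w,\kappa_{ab})E_{ab}(u)+r(w)E_{ab}(v)\bigr)E_{bc}(u)-E_{bc}(u)E_{ab}(v),\end{aligned}\tag{4.6}$$
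$$\begin{aligned}&\psi(w,\lambda_{ba}-1)F_{ca}(u)-\psi(w,\lambda_{bc})F_{ca}(v)\\&\qquad=F_{cb}(u)\bigl(F_{ba}(u)\psi(w,\lambda_{ba})+r(w)F_{ba}(v)\bigr)-F_{ba}(v)F_{cb}(u).\end{aligned}\tag{4.7}$$

Relations of this type are known, see [K]. A proof in our conventions is given in Appendix B.

Equation (4.6) and the same equation with $u,v$ interchanged form a linear system for $E_{ac}(u),E_{ac}(v)$. Its determinant is nonzero by (1.2). The same holds for (4.7). Induction on $c-a$ gives the following.

**Corollary 4.2.** *All $E_{ac}(u)$ and $F_{ca}(u)$ are polynomials in $E_k(u),E_k(v)$ and in $F_k(u),F_k(v)$ respectively. The polynomials do not depend on the module, and their coefficients can be specialized at every $\gamma$.*

## 5. Gelfand–Tsetlin bases of generic Verma modules

In this section $\gamma$ varies. Call $(\gamma,\mu)$ *generic* if $\gamma\notin\mathbb Q+\tau\mathbb Q$, if $\mu_{ab}\notin\mathbb Z+\Gamma$ for all $a\ne b$, and if all the modules $M_\nu$ with $\nu\le\mu$ are regular.

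**Lemma 5.1.** *The nongeneric pairs lie in a countable union of proper analytic subsets.*

*Proof.* The first two conditions are clear. For $M_\nu$, the determinants on the spaces (4.2) are meromorphic in all variables and can be specialized at every $(\gamma,\mu)$. At $\gamma=0$ they are polynomials in $u$. In the basis (T2) their leading coefficients tend to $1$ as $\lambda\to\infty$. So none of them vanishes identically. $\square$

Let $(\gamma,\mu)$ be generic. A *pattern* is an array $l=(l_{kj})_{1\le j\le k\le N}$ with $l_{Nj}=\mu_j-j+1$ and $l_{k+1,j}-l_{kj}\in\mathbb Z_{\ge0}$. Its weight $\nu$ is defined by
$$\sum_jl_{kj}=\sum_{j\le k}(\nu_j-j+1).$$
Equivalently, $\nu=\mu-\sum_{j\le k<N}(l_{k+1,j}-l_{kj})(\varepsilon_j-\varepsilon_{k+1})$. So the space $W=\bigoplus_l\mathbb K\xi_l$ has the character of $M_\mu$.

For $k<N$ set
$$\mathsf e_{kj}\xi_l=-\frac{\prod_{i=1}^{k+1}[l_{kj}-l_{k+1,i}]}{\prod_{i\ne j}[l_{kj}-l_{ki}]}\,\xi_{l+\delta^{kj}},\qquad \mathsf f_{kj}\xi_l=\frac{\prod_{i=1}^{k-1}[l_{kj}-l_{k-1,i}]}{\prod_{i\ne j}[l_{kj}-l_{ki}]}\,\xi_{l-\delta^{kj}},\tag{5.1}$$
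where $\pm\delta^{kj}$ changes $l_{kj}$ by $\pm1$. A coefficient vanishes exactly when the new array is not a pattern. Put $D_k(z)=\prod_j[z-l_{kj}]$, $D_0=1$, and
$$\begin{aligned}K_k(u)&=\frac{D_k(u-k+1)}{D_{k-1}(u-k+1)}\,\sigma_k,\\ E_k(u)&=\sum_j\psi(u-k-l_{kj},\,\kappa_{k+1,k}-1)\,\mathsf e_{kj},\\ F_k(u)&=\sum_j\psi(u-k+1-l_{kj},\,\lambda_{k,k+1}+1)\,\mathsf f_{kj}\,\sigma_k^{-1}\sigma_{k+1}.\end{aligned}\tag{5.2}$$
Here $l$ is the pattern to which the operator is applied, while $\kappa$ is evaluated at the weight of the result.

**Proposition 5.2.** *There is an isomorphism of graded $\mathbb K$-spaces $M_\mu\to W$ which carries the Gauss components $K_k,E_k,F_k$ to the operators (5.2).*

*Proof.* We first check that the operators (5.2) satisfy Proposition 4.1 up to and including (4.5). The commutativity statements are clear.

Put $z=l_{kj}+k-1$ and $x=\lambda_{k,k+1}$. Lowering $l_{kj}$ multiplies the coefficient of $K_k(v)$ by $\psi(v-z,1)$, and that of $K_{k+1}(u)$ by $r(u-z)$. So (4.3) and (4.4) amount to
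$$\psi(v-z,1)\psi(u-z,x)=r(w)\psi(u-z,x+1)+\psi(w,x)\psi(v-z,x+1),$$
$$r(u-z)\psi(v-z,x+2)=r(w)\psi(v-z,x+1)+\psi(w,-x-2)\psi(u-z,x+1).$$
Both are instances of (1.1).

By (5.1), $\mathsf e_{k'j'}$ commutes with $\mathsf f_{kj}$ unless $(k',j')=(k,j)$. Also, $\mathsf e_{k'j'}$ commutes with $\lambda$, and $\mathsf f_{kj}\sigma_k^{-1}\sigma_{k+1}$ commutes with $\kappa$. Hence only diagonal terms survive in the commutator (4.5). Put
$$\eta(z)=\frac{D_{k+1}(z-1)D_{k-1}(z)}{D_k(z-1)D_k(z)},\qquad c_0=\frac{d[z]}{dz}\Big|_{z=0}.$$
Then $H_k(u)=\eta(u-k+1)\sigma_k^{-1}\sigma_{k+1}$, and on $\xi_l$ we have
$$\mathsf e_{kj}\mathsf f_{kj}=c_0\operatorname*{Res}_{z=l_{kj}}\eta(z),\qquad \mathsf f_{kj}\mathsf e_{kj}=-c_0\operatorname*{Res}_{z=l_{kj}+1}\eta(z).$$
Consider the function
$$\psi(u-k+1-z,\lambda_{k,k+1}+1)\;\psi(v-k+1-z,\kappa_{k+1,k}-1)\;\eta(z).$$
The sum of its zeros minus the sum of its poles is $\lambda_{k,k+1}+\kappa_{k+1,k}-\nu_{k,k+1}=0$, so it is elliptic in $z$. The vanishing of the sum of its residues is exactly (4.5).

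Next, $W$ is irreducible under $\mathbb K$ and the operators $K_a^{\pm1},E_k,F_k$. Indeed, the $\mathbb K$-linear operators $K_a(u)K_a(v)^{-1}$ are diagonal and separate the patterns. Every pattern is joined to the highest one, $l^0$, by steps (5.1) with nonzero coefficients in both directions.

Consider a word in the letters $K_a^{\pm1},E_k,F_k$ with independent arguments. Apply it to $v_\mu$ and to $\xi_{l^0}$, and take the coefficients of these same vectors. We claim that the two coefficients agree.

Relations (4.3)–(4.5) move a letter $K_a$ or $E_j$ to the right of a letter $F_k$. They also do so for $K_a^{-1}$. For example, (4.3) at $w=1$ shows that $K_k(v)^{-1}F_k(v)K_k(v)$ is a multiple of $F_k(v+1)$, and then (4.3) can be solved for $K_k(v)^{-1}F_k(u)K_k(v)$. The same works for (4.4).

Now use induction on the number of letters $E,F$, and then on the number of pairs in which an $F$ stands to the right of a letter of another type. Words with dependent arguments are specializations of words with independent ones, since the poles of each letter involve only its own argument and $\lambda$. We arrive at words with all letters $F$ on the left. For these the claim holds, because both vectors are killed by the $E_k(u)$ and multiplied by $[u-\mu_a]$ under $K_a(u)$.

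Let $W'\subset M_\mu\oplus W$ be the $\mathbb K$-subspace generated from $(v_\mu,\xi_{l^0})$ by all letters. By the claim, $W'[\mu]$ is one-dimensional. Since $W$ is irreducible, $W'\cap W=0$ and $W'$ projects onto $W$. By Corollary 4.2, $W'$ also projects onto $M_\mu$. So $W'$ is the graph of a surjection $M_\mu\to W$, which is bijective because the characters agree. $\square$

We need the corresponding facts for $U$. When $\gamma$ varies we keep the definitions of $U$, $\{z\}$, $y(z)$ and $\Gamma_0$ from the case at hand. Thus $q$ varies with $\gamma$ in Case II. Let $e_{kj},f_{kj}$ be the operators (5.1) with $\{\cdot\}$ in place of $[\,\cdot\,]$.

In the Gelfand–Tsetlin basis of a finite-dimensional irreducible module over $\mathfrak{gl}_N$, or over $U_q(\mathfrak{gl}_N)$ with $q$ not a root of unity, one has [GT], [J], [NT]
$$e_k=\sum_je_{kj},\qquad f_k=\sum_jf_{kj},\qquad A_k(x)\,\xi_l=\prod_j\bigl(x-y(l_{kj})\bigr)\,\xi_l.\tag{5.3}$$
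Here $A_k(x)$ is the normalized Capelli determinant of $\mathfrak{gl}_k$, or its $q$-analogue. Its coefficients are central in the subalgebra corresponding to $\mathfrak{gl}_k$, and they are polynomials in the generators over $\mathbb C[q^{\pm1}]$. Put $A_0=1$.

For generic $(\gamma,\mu)$, formulae (5.3) also hold on $\bigoplus_l\mathbb C\xi_l$ and make it a $U$-module. Indeed, each matrix element of each required identity is a rational function of the $\mu_a$ or of the $q^{\mu_a}$, and it vanishes at all sufficiently dominant integral weights. This module is irreducible by the argument used for $W$, and it has the character of $M(\mu)$. So it is $M(\mu)$.

## 6. Construction of the functor $\mathcal E$

Fix a nonresonant $\mu$. Let $U_\mu$ be the algebra with orthogonal idempotents $1_\nu$, $\nu\le\mu$, whose modules are the $U$-modules with weights $\le\mu$. The module $U_\mu1_\nu$ is induced from the quotient of $U^+1_\nu$ by its components of weights $\not\le\mu$. So $1_{\nu'}U_\mu1_\nu$ has a basis of elements $m_-1_{\nu''}m_+$, where $\nu''\le\mu$ and $m_\pm$ run over weight bases of $U^\pm$. Its dimension is
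$$d(\nu',\nu)=\sum_{\nu''\le\mu}p(\nu''-\nu')\,p(\nu''-\nu),\tag{6.1}$$
where $p$ is the Kostant partition function. If the differences $\mu-\nu$ are kept fixed, the structure constants are holomorphic in $(\gamma,\mu)$. All formulae below are understood as multiplied by an idempotent $1_\nu$.

**Lemma 6.1.** *Let a homogeneous element of $1_{\nu'}U_\mu1_\nu\otimes\mathcal D$ depend holomorphically on $(\gamma,\mu)$ in an open set. If it acts by zero on all $M(\nu'')\otimes\mathbb K$, $\nu''\le\mu$, for generic $(\gamma,\mu)$, then it is zero on the whole set.*

*Proof.* For generic $(\gamma,\mu)$ the modules $M(\nu'')$ are irreducible and pairwise nonisomorphic. By the density theorem, $1_{\nu'}U_\mu1_\nu$ maps onto $\bigoplus_{\nu''}\operatorname{Hom}(M(\nu'')[\nu],M(\nu'')[\nu'])$. By (6.1) this map is bijective. So the element vanishes at generic pairs, which are dense by Lemma 5.1. $\square$

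There are polynomials $B_k(x),C_k(x)$ of degree $k-1$, with coefficients in $U$ and leading coefficients $e_k,f_k$, which act on generic Verma modules by
$$B_k(x)\xi_l=\sum_j\prod_{i\ne j}\bigl(x-y(l_{ki})\bigr)\,e_{kj}\xi_l,\qquad C_k(x)\xi_l=\sum_j\prod_{i\ne j}\bigl(x-y(l_{ki})\bigr)\,f_{kj}\xi_l.$$
Indeed, the product over $i\ne j$ is a polynomial in $x$, $y(l_{kj})$ and the coefficients of $A_k$. Powers of $y(l_{kj})$ are produced by repeated commutators. In Case I, the commutator with $\sum_il_{ki}^2$ multiplies $e_{kj}\xi_l$ and $f_{kj}\xi_l$ by $1\pm2l_{kj}$. In Case II, the commutator with $\sum_iy(l_{ki})$ multiplies them by $(q^{\pm2}-1)y(l_{kj})$, and $q^2\ne1$. The resulting expressions are holomorphic in the parameters. Set
$$e_k(z)=y'(z)B_k(y(z))A_k(y(z))^{-1},\qquad f_k(z)=y'(z)C_k(y(z))A_k(y(z))^{-1}.$$

Let $g(z)=[z]/\{z\}$. It is entire and $\Gamma_0$-periodic, and its set of zeros is $\Gamma\setminus\Gamma_0$. The product $\prod_{j=1}^kg(z-l_j)$ is symmetric and $\Gamma_0$-periodic in the $l_j$. It is therefore a holomorphic function of $z$ and of the coefficients of $\prod_j(x-y(l_j))$. Substituting the commuting coefficients of $A_k$, we get an element $G_k(z)$ of the finite-dimensional algebra $1_\nu U_\mu1_\nu$.

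In Case I put $D_k(z)=G_k(z)A_k(z)$. In Case II put
$$D_k(z)=(q-q^{-1})^{-k}\,q^{-kz-\sum_{j\le k}(\nu_j-j+1)}\,G_k(z)A_k(y(z)).$$
On a generic Verma module this acts as $\prod_j[z-l_{kj}]$.

Let $Z=\bigcup_a(\mu_a+\mathbb Z)$. The determinants of multiplication by $A_k(x)$ and by $G_k(z)$ on $1_\nu U_\mu1_\nu$ are finite products of factors $x-y(l)$ and $g(z-l)$ respectively, with $l=\mu_a+n$, $n\in\mathbb Z$. This holds for generic $(\gamma,\mu)$ by (5.3), and hence always. Nonresonance gives
$$z,z'\in Z,\quad z-z'\in\Gamma\quad\Longrightarrow\quad z-z'\in\mathbb Z\cap\Gamma\subset\Gamma_0.\tag{6.2}$$
Thus the poles of $e_k(z),f_k(z)$ lie in $Z+\Gamma_0$, and all $G_k(z)$ are invertible there.

Write $\oint$ for the sum of residues in $z$ over a set of representatives of $Z$ modulo $\Gamma_0$. Taking the residue at $y=\infty$, we get $\oint e_k(z)=e_k$ and $\oint f_k(z)=f_k$. For $u\notin Z+\Gamma$ define elements of $U_\mu\otimes\mathcal D$ by
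$$\begin{aligned}K_k(u)&=D_k(u-k+1)\,D_{k-1}(u-k+1)^{-1}\sigma_k,\\ E_k(u)&=g(0)\oint\psi(u-k-z,\kappa_{k+1,k}-1)\,e_k(z)\,G_{k+1}(z)G_k(z)^{-1},\\ F_k(u)&=g(0)\oint\psi(u-k+1-z,\lambda_{k,k+1}+1)\,f_k(z)\,G_{k-1}(z)G_k(z)^{-1}\,\sigma_k^{-1}\sigma_{k+1}.\end{aligned}\tag{6.3}$$
Define the remaining $E_{ac}(u),F_{ca}(u)$ by the polynomials of Corollary 4.2, and set
$$\hat t_{ab}=[u-\lambda_a+\kappa_b]^{-1}\bigl(F(u)K(u)E(u)\bigr)_{ab}.\tag{6.4}$$
This element has weight $\varepsilon_a-\varepsilon_b$ and the same degree as $\sigma_a$.

**Proposition 6.2.** *The elements (6.4) do not depend on $u,v$. The corresponding $t_{ab}$ satisfy (2.1) and (2.2), and each $t_{aa}1_\nu$ is invertible in $1_\nu U_\mu1_\nu\otimes\mathcal D$.*

*Proof.* Each identity to be proved involves finitely many weights, hence finitely many poles modulo $\Gamma_0$. Write $\oint$ as an integral over small circles around them. For nearby $(\gamma,\mu)$, the same circles enclose one representative of each class of poles of $e_k(z),f_k(z)$, and no point where $G_k(z)$ fails to be invertible. So the elements (6.3) depend holomorphically on $(\gamma,\mu)$.

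For generic parameters we have, on $\xi_l$,
$$\mathsf e_{kj}=g(0)\,e_{kj}\,G_{k+1}(l_{kj})G_k(l_{kj})^{-1},\qquad \mathsf f_{kj}=g(0)\,f_{kj}\,G_{k-1}(l_{kj})G_k(l_{kj})^{-1}.$$
Hence the elements (6.3) act on $M(\nu'')\otimes\mathbb K$ by formulae (5.2). By Proposition 5.2 and Corollary 4.2, the elements (6.4) then act as the generators $\hat t_{ab}$ act on $M_{\nu''}$. Lemma 6.1 now gives the independence of $u,v$ and the relations.

For invertibility, apply Lemma 2.1 to the module $U_\mu1_\nu\otimes\mathbb K$. Suppose that $\xi\ne0$ and $t_{cd}\xi=0$ for all $c<d$. Then $\sum_{p\le c}F_{cp}K_pE_{pd}\,\xi=0$, and induction on $c$ gives $E_{cd}\xi=0$ for all $c<d$. Hence $L_{aa}(u)\xi=K_a(u)\xi\ne0$. So $t_{aa}$ is bijective on $1_\nu U_\mu1_\nu\otimes\mathbb K$, which means that $t_{aa}\sigma_a^{-1}1_\nu$ is invertible in this algebra. $\square$

**Example.** Let $N=2$. In weight $\nu$ formulae (6.3) and (6.4) give
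$$\hat t_{11}=\sigma_1,\qquad\hat t_{21}=[\lambda_{12}+1]^{-1}f_1\sigma_2,\qquad\hat t_{12}=[\kappa_{21}]^{-1}e_1G_2(\nu_1)\sigma_1.$$
Hence $\hat t_{12}\hat t_{21}v_\mu=-\dfrac{[\mu_{12}]}{[\lambda_{12}][\lambda_{12}-\mu_{12}]}\,v_\mu$, in agreement with [TV, Lemma 8.1].

Let $\mathcal A_\mu$ be the algebra generated by orthogonal idempotents $1_\nu$, the fields $\mathbb K1_\nu$, elements $t_{ab}1_\nu=1_{\nu+\varepsilon_a-\varepsilon_b}t_{ab}1_\nu$ and inverses $t_{aa}^{-1}1_\nu$. The relations are (2.1), (2.2), and $1_\nu=0$ for $\nu\not\le\mu$. Its modules with finite-dimensional weight spaces are exactly the nondegenerate modules with weights $\le\mu$. Give $t_{ab}$ the degree of $\sigma_a$. Proposition 6.2 defines a graded homomorphism
$$\Phi:\mathcal A_\mu\to U_\mu\otimes\mathcal D.$$

**Theorem 6.3.** *$\Phi$ is an isomorphism.*

*Proof.* We first prove surjectivity. Let $\mathcal B$ be the image. If a homogeneous element of $1_\nu\mathcal B1_\nu$ is invertible in $1_\nu U_\mu1_\nu\otimes\mathcal D$, then its inverse is in $\mathcal B$. Indeed, after multiplication by a monomial in the $t_{aa}^{\pm1}$ it has degree zero. It then lies in a finite-dimensional $\mathbb K$-algebra, so its inverse is a polynomial in it.

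It follows that $\mathcal B$ contains the Gauss components $K_a(u)^{\pm1},E_k(u),F_k(u)$ for generic $u$. In each weight and degree, $\mathcal B$ is cut out by $\mathbb K$-linear equations. So it also contains all Laurent coefficients of these functions of $u$ at any point.

We have $K_1(z)K_2(z+1)\cdots K_k(z+k-1)=D_k(z)\sigma_1\cdots\sigma_k$. Therefore $\mathcal B$ contains
$$\oint y(z)^nD_k'(z)D_k(z)^{-1}=\oint y(z)^n\,y'(z)\,A_k'(y(z))\,A_k(y(z))^{-1}.$$
The equality holds because the remaining factor of $D_k$ is holomorphic and invertible at the points of $Z$. The right hand side is the $n$-th Newton sum of the polynomial $A_k$. Thus $\mathcal B$ contains the coefficients of all $A_k$. Hence it contains the elements $G_k(z)$ and $D_k(z)$, and therefore all $\sigma_a^{\pm1}$.

The function $\psi(w,x)$ has simple poles in $w$ on $\Gamma$, with residue $c_0^{-1}$ at $w=0$. By (6.2) and (6.3), the difference
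$$E_k(z+k)-c_0^{-1}g(0)\,e_k(z)\,G_{k+1}(z)G_k(z)^{-1}$$
is regular at all points of $Z$. Hence
$$e_k=\frac{c_0}{g(0)}\oint E_k(z+k)\,G_k(z)G_{k+1}(z)^{-1}\in\mathcal B.$$
In the same way $f_k\in\mathcal B$. So $\Phi$ is surjective.

For injectivity it now suffices to show that each homogeneous component of $1_{\nu'}\mathcal A_\mu1_\nu$ has dimension at most $d(\nu',\nu)$ over $\mathbb K$. For $n\in\mathbb Z^N$, let $\mathcal P_n\subset1_{\nu'}\mathcal A_\mu1_\nu$ be spanned by the monomials of degree $n$ that contain no inverses. By (T1) it is spanned by ordered monomials $m_-m_0m_+$. Here $m_0$ is determined by $m_\pm$ and $n$, and $m_+1_\nu=0$ unless its target weight is $\le\mu$. Therefore $\dim\mathcal P_n\le d(\nu',\nu)$.

Multiplication by $t_{aa}$ on either side is injective and semilinear. So $\dim\mathcal P_n$ is nondecreasing in each coordinate of $n$. It is constant once all coordinates are large, and there these multiplications are bijective. Put $t=t_{11}\cdots t_{NN}$ and
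$$\mathcal Q_n=\bigcup_{i\ge0}t^{-i}\,\mathcal P_{n+(i,\dots,i)}.$$
The union is increasing, so $\dim\mathcal Q_n\le d(\nu',\nu)$.

The sum of the spaces $\mathcal Q_n$ over all $n,\nu,\nu'$ contains the idempotents. It is stable under right multiplication by $\mathbb K$ and by the $t_{ab}$. By the bijectivity just noted, it is also stable under right multiplication by the $t_{aa}^{-1}$. So it equals $\mathcal A_\mu$. $\square$

*Proof of Theorem 3.1.* Let $\mathcal E$ be the pullback through $\Phi$. It is an isomorphism of categories by Theorem 6.3.

Let $\xi$ be the highest vector of $V$, of weight $\nu$. The $t_{ab}$ and $E_{ab}(u)$ with $a<b$ kill $\xi\otimes1$ for weight reasons. Since $D_k(z)\xi=\prod_{j\le k}[z-\nu_j+j-1]\,\xi$, we get
$$L_{aa}(u)(\xi\otimes1)=K_a(u)(\xi\otimes1)=[u-\nu_a]\,\xi\otimes Q_a.$$
So the dynamical weight of $\xi\otimes1$ is $Q$. The submodule generated by this vector has finite-dimensional weight spaces, hence is stable under the $t_{aa}^{-1}$. By Theorem 6.3 it is stable under $U\otimes\mathcal D$, so it is the whole module. $\square$

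## 7. Lifts of $\mathfrak{sl}_N$-modules

**Theorem 7.1.** *Let $\gamma$ be any nonzero complex number, and let $V$ be any highest weight $\mathfrak{sl}_N$-module. Then the graded space $V\otimes\mathbb K$ carries the structure of a standard highest weight $e_{\tau,\gamma}(\mathfrak{sl}_N)$-module.*

*Proof.* Let $\mu$ be the highest weight and $\xi$ the highest vector. Replace $\gamma$ by a variable $\gamma'$. Outside a countable set of $\gamma'$ we are in Case I and $\mu$ is nonresonant, so $\mathcal E(V\otimes\mathbb K)$ is a standard highest weight module. In Case I the set $Z$ and the functions $e_k(z),f_k(z)$ do not depend on $\gamma'$. By (6.3), the matrices of the $\hat t_{ab}$ are then meromorphic in $(\gamma',\lambda)$.

Let $\mathcal R$ be the ring of meromorphic functions of $(\gamma',\lambda)$ with no pole along $\gamma'=\gamma$. It is a discrete valuation ring with residue field $\mathbb K$, and it is stable under shifts of $\lambda$. Let $\mathcal V$ be the $\mathcal R$-span of the vectors $m_-\xi$.

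The coefficients of (2.3) lie in $\mathcal R$, so $\mathcal V$ is stable under all $\hat t_{ab}$ by (T1). Each $\mathcal V[\nu]$ is finitely generated and torsion free, hence free. Its rank is $\dim V[\nu]$, because $\xi$ generates the module for generic $\gamma'$. The quotient $\mathcal V/(\gamma'-\gamma)\mathcal V$ is the required module. $\square$

For nonresonant weights in Case I these lifts are given by an exact functor. Nonresonance cannot be dropped from this statement.

**Proposition 7.2.** *Let $N=4$, $\gamma\notin\mathbb Q+\tau\mathbb Q$ and $\mu=\gamma^{-1}(\varepsilon_2+\varepsilon_4)$. Consider the block of the category O of $\mathfrak{sl}_4$ that contains $M(\mu)$. No exact functor from this block to $e_{\tau,\gamma}(\mathfrak{sl}_4)$-modules sends each $M(\nu)$ to a Verma module $M_{\nu,Q}$ with nondegenerate $Q$.*

*Proof.* The positive roots integral for $\mu$ are the orthogonal roots $\alpha'=\varepsilon_1-\varepsilon_3$ and $\alpha''=\varepsilon_2-\varepsilon_4$. The submodules $M(\mu-2\alpha')$ and $M(\mu-2\alpha'')$ of $M(\mu)$ have only one composition factor in common. It is the irreducible module $M(\mu-2\alpha'-2\alpha'')$, which has no self-extensions in O and embeds in $M(\mu)$ uniquely up to a scalar. So there is an exact sequence
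$$0\to M(\mu-2\alpha'-2\alpha'')\to M(\mu-2\alpha')\oplus M(\mu-2\alpha'')\to M(\mu).$$
Apply the supposed functor, shift the weights by $-\mu\in P_\Gamma$, and apply $\mathcal E^{-1}$. By Corollary 3.2 we obtain an exact sequence of Verma modules over $\mathfrak{sl}_4\otimes\mathbb K$ of the same form, with $\mu$ replaced by $0$. Both middle summands still embed in the last term.

In the Bruhat order, the transposition $(14)$ is greater than both $(13)$ and $(24)$. So the submodules $M(-2\alpha')$ and $M(-2\alpha'')$ of $M(0)$ both contain $M(-3\alpha_1-3\alpha_2-3\alpha_3)$, see [H, Chapter 5]. The highest weight of this module is not $\le-2\alpha'-2\alpha''=-2\alpha_1-4\alpha_2-2\alpha_3$. This contradicts exactness. $\square$

Finally, the formulae also apply when the weights are not bounded above.

**Proposition 7.3.** *Let $V$ be an $\mathfrak{sl}_N$-module which is an at most countable direct sum of finite-dimensional weight spaces. For all $\gamma$ outside a countable set, formulae (6.3) and (6.4) make $V\otimes\mathbb K$ an $e_{\tau,\gamma}(\mathfrak{sl}_N)$-module. It is irreducible if $V$ is.*

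*Proof.* Let $Z$ now be the countable set of zeros of the determinants of all $A_k(z)$ on the weight spaces of $V$. Exclude $\gamma\in\mathbb Q+\tau\mathbb Q$, and exclude those $\gamma$ for which two distinct points of $Z$ are congruent modulo $\Gamma$. The formulae of Case I then define operators on $V\otimes\mathbb K$. They are meromorphic in $\gamma$ and regular at $\gamma=0$, where $g=1$.

Expand the identities of Proposition 6.2 in powers of $\gamma$, then of $u^{-1}$, then of $v^{-1}$. The Taylor coefficients of $g(z)$ in $\gamma$ are polynomials in $z$. The expansions of $A_k(z)^{-1}$, $e_k(z)$ and $f_k(z)$ at infinity have coefficients in $U(\mathfrak{sl}_N)$. Remove the common shift operator and clear the denominators, which are products of nonconstant linear functions of $\lambda$ or of $\kappa$. Each coefficient of each identity then becomes an element of $U(\mathfrak{sl}_N)[\lambda]$ that does not depend on $V$. By Proposition 6.2 it annihilates all Verma modules, so it is zero.

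A submodule of $V\otimes\mathbb K$ has finite-dimensional weight spaces, so it is stable under the Gauss components and the $K_a(u)^{-1}$. By the residue formulae in the proof of Theorem 6.3, it is stable under all $e_k,f_k$. If $V$ is irreducible, then its endomorphisms are scalars, and so $V\otimes\mathbb K$ is irreducible over $U\otimes\mathbb K$. $\square$

## Appendix A. Proof of Lemma 2.2

Put $t'_{ab}=e^{p_{ab}(\lambda,\kappa)}t_{ab}$. Then $t'_{ab}t'_{cd}=e^{P(ab,cd)}t_{ab}t_{cd}$, where
$$P(ab,cd)=p_{ab}(\lambda,\kappa)+p_{cd}(\lambda-\varepsilon_a,\kappa-\varepsilon_b).$$
Below $a\ne c$, $b\ne d$, $x=\lambda_{ac}$ and $x'=\kappa_{bd}$.

a) Let $\zeta=\sum z_b\varepsilon_b$ with $z_b\in\Gamma$, and define $\beta_b$ by $[z-z_b]=\mathrm{const}\cdot e^{\beta_bz}[z]$. Put $\beta=\beta_b-\beta_d$. Replacing $\kappa$ by $\kappa-\zeta$ preserves (2.1), and multiplies the three coefficients of (2.2) by $e^\beta$, $1$, $e^{\beta x}$. Take
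$$p_{ab}=\beta_b\Bigl(\lambda_a-\kappa_b+\sum_i\kappa_{bi}\Bigr).$$
Then $P(ab,ad)=P(ad,ab)$, $P(ab,cb)=P(cb,ab)$, and
$$P(ab,cd)+\beta=P(cd,ab)=P(ad,cb)+\beta x,$$
as required.

b) The change multiplies the last coefficient in (2.1) by $e^{4\beta x}$. It multiplies the coefficients of (2.2) by $e^{\beta(2x'+1)}$, $e^{\beta(2x+1)}$, $e^{\beta(2xx'+1)}$. Take
$$p_{ab}=-\beta(\lambda_a-\kappa_b)^2+\frac\beta2\sum_i(\kappa_{ib}^2-\lambda_{ia}^2).$$
Then $P(ab,ad)=P(ad,ab)$, $P(ab,cb)=P(cb,ab)+4\beta x$, and
$$P(ab,cd)+2\beta x'=P(cd,ab)+2\beta x=P(ad,cb)+2\beta xx'.\qquad\square$$

## Appendix B. Proof of Proposition 4.1

Put $\tilde L=L^{-1}$. Relation (4.1) is equivalent to
$$S(w,\kappa)\,\tilde L^{(1)}(u)\,\tilde L^{(2)}(v)=\tilde L^{(2)}(v)\,\tilde L^{(1)}(u)\,S(w,\lambda).$$
Since $S$ only permutes indices, both forms are inherited by principal submatrices. The Schur complement $L^{[k]}$ of the upper left $k\times k$ corner of $L$ is the inverse of a principal submatrix of $\tilde L$. So it satisfies (4.1). Its Gauss components are those of $L$ with indices greater than $k$.

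Relation (4.1) also gives
$$L^{(2)}(v)\,S(w,\kappa)\,\tilde L^{(1)}(u)=\tilde L^{(1)}(u)\,S(w,\lambda)\,L^{(2)}(v).$$
Put $\chi_{aa}=r(w)$, and $\chi_{ab}(\lambda)=-\psi(w,\lambda_{ab})$ for $a\ne b$. For $a\ge d$ and $b\ge c$, the entry in row $(a,c)$ and column $(b,d)$ is the following relation, which we denote by $(ab|cd)$:
$$\left.\begin{array}{ll}L_{cd}(v)\tilde L_{ab}(u),&a>d\\[2pt] \sum_pL_{cp}(v)\chi_{pa}(\kappa)\tilde L_{pb}(u),&a=d\end{array}\right\}=\left\{\begin{array}{ll}\tilde L_{ab}(u)L_{cd}(v),&b>c\\[2pt] \sum_p\tilde L_{ap}(u)\chi_{cp}(\lambda)L_{pd}(v),&b=c.\end{array}\right.$$
In particular, the entries of the upper left $k\times k$ corner commute with those of $L^{[k]}$. Also, $K_k(u)$ commutes with $K_k(v)$, by (4.1) for $L^{[k-1]}$. It follows that all $K_a$ commute, that $K_a$ commutes with $E_k,F_k$ for $a\ne k,k+1$, and that (4.5) holds for $|j-k|>1$.

For the remaining relations we pass to the principal submatrix of $L^{[a-1]}$ with indices $a,a+1$, or with indices $a,a+1,c$. It is invertible by regularity. So it suffices to consider matrices of size $2$ and $3$.

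For size $2$, write $E=E_1$ and $F=F_1$. Then
$$L=\begin{pmatrix}K_1&K_1E\\FK_1&K_2+FK_1E\end{pmatrix},\qquad\tilde L=\begin{pmatrix}K_1^{-1}+EK_2^{-1}F&-EK_2^{-1}\\-K_2^{-1}F&K_2^{-1}\end{pmatrix}.$$
Relations $(21|11)$ and $(22|21)$ are (4.3) and (4.4). Relation $(22|12)$ reads
$$\bigl(\psi(w,\kappa_{12})E(u)+r(w)E(v)\bigr)K_2(u)^{-1}=K_2(u)^{-1}E(v).$$
Using this on the left of $(21|12)$, and (4.3) on the right, we get
$$\begin{aligned}&K_1(v)\psi(w,\kappa_{12})K_1(u)^{-1}+K_1(v)K_2(u)^{-1}E(v)F(u)\\&\qquad=K_2(u)^{-1}\psi(w,\lambda_{12})K_2(v)+K_2(u)^{-1}K_1(v)F(u)E(v).\end{aligned}$$
Multiplication on the left by $K_1(v)^{-1}K_2(u)$ gives (4.5) for $j=k$.

For size $3$ we have $L_{1p}=K_1E_{1p}$, $L_{p1}=F_{p1}K_1$, $\tilde L_{33}=K_3^{-1}$, and
$$\tilde L_{23}=-E_{23}K_3^{-1},\qquad\tilde L_{13}=(E_{12}E_{23}-E_{13})K_3^{-1},$$
$$\tilde L_{32}=-K_3^{-1}F_{32},\qquad\tilde L_{31}=K_3^{-1}(F_{32}F_{21}-F_{31}).$$
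Substitute these and cancel $K_1(v)$ and $K_3(u)^{-1}$. Relations $(32|12)$ and $(23|21)$ give (4.5) for $|j-k|=1$. Relations $(23|12)$ and $(32|21)$ give (4.6) and (4.7), because
$$E_{13}\,\psi(w,\kappa_{32})=\psi(w,\kappa_{32}-1)E_{13},\qquad F_{31}\,\psi(w,\lambda_{21})=\psi(w,\lambda_{21}-1)F_{31}.\qquad\square$$
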